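\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}{\mathbf{r}}
\begin{document}

\title{Hill's equation governs every square-integrable solution of the
conformal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for the nonlinear Schr\"odinger equation with the conformal
power in any dimension and any time-dependent isotropic harmonic trap, the
radius containing a fixed fraction of the particles follows the Ermakov
equation up to a subexponential factor. The initial state need only be square
integrable, so its energy and its width may both be infinite. The factor is
polynomial if the state has moments of some positive order in position and
momentum, and bounded if the second moments exist. The exact law for the width
also persists when the width is infinite, as an asymptotic equality of truncated
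moments. As applications, we show that the whole cloud takes part in parametric
resonance, with the Floquet exponent of Hill's equation, and that in a static
trap all Sobolev norms below the energy grow at most polynomially.
\end{abstract}
\maketitle

A nonlinear Schr\"odinger equation (NLSE) with a dynamical $O(2,1)$ symmetry is
one of the few nonintegrable wave equations whose response to a time-dependent
trap can be computed. The symmetry fixes the breathing frequency of the
two-dimensional Bose gas \cite{pr,sj} and produces exact parametric resonances
\cite{gpt}. Ghosh \cite{ghosh} showed that in every theory of this kind the root
mean square width obeys one Ermakov equation, and is therefore controlled by one
Hill's equation. That law concerns a second moment. It is empty when the energy
or the width is infinite, although the NLSE is well posed for all
square-integrable states. Moreover, a second moment can be carried by a thin
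halo, so its value alone does not locate the particles. In this letter we prove
that Hill's equation governs the bulk of every square-integrable solution.

Consider, in $d\ge1$ dimensions and with unit mass and $\hbar=1$,
\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi+\tfrac12\omega(t)r^2\psi+g|\psi|^a\psi,
\quad a=\frac4d .
\label{nlse}
\end{equation}
The real function $\omega$ is locally bounded and may have either sign. Put
$p=2+a$ and $p'=p/(p-1)$. Solutions are taken in
$C(\mathbb R;L^2)\cap L^p_{\rm loc}(\mathbb R;L^p)$. We write $\|\cdot\|$ for the
norm of $L^2(\mathbb R^d)$ and $\|\cdot\|_\ell$ for the $L^\ell$ norm over space
and time. The density is $\rho=|\psi|^2$, and $N=\|\psi\|^2>0$ is conserved. We
assume either that $g>0$, or that $g<0$ and $N<N_c$, where $N_c$ is the particle
number of the ground-state soliton without the trap. This restriction is needed,
since collapse occurs from $N_c$ on \cite{carles}.

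Let $b_1,b_2$ be the solutions of Hill's equation
\begin{equation}
\ddot b+\omega(t)b=0
\label{hill}
\end{equation}
with $b_1(0)=\dot b_2(0)=1$ and $\dot b_1(0)=b_2(0)=0$. Write
$b_1+ib_2=Xe^{i\theta}$ with $X>0$ and $\theta(0)=0$. Then \cite{pinney}
\begin{equation}
\ddot X+\omega(t)X=X^{-3},\qquad \dot\theta=X^{-2}.
\label{erm}
\end{equation}
Thus $X$ solves the Ermakov equation, and $\theta/\pi$ counts the
half-oscillations in the trap.

Let $\rho_0$ be the density of the ideal gas ($g=0$) with the same initial
state. If $r\psi(0)$ and $\nabla\psi(0)$ are square integrable, the law of
Ref.~\cite{ghosh} can be written as
\begin{equation}
\int r^2\rho\,d\br=\int r^2\rho_0\,d\br+2b_2(t)^2E_{\rm int}(0),
\label{old}
\end{equation}
where $E_{\rm int}=(2g/p)\int|\psi|^pd\br$. Such identities underlie the method
of moments \cite{ptm}, the theory of the unitary gas \cite{wc}, and the recent
classification of Floquet phases in nonrelativistic conformal theories
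\cite{das}. The rigorous long-time theory gives exponential bounds in general
traps \cite{carles,cds}, and polynomial bounds on norms above the energy in
static traps \cite{ptv,szz}, for states of finite energy. As Tao pointed out
\cite{lens}, the long-time problem amounts to iterating a nonlinear scattering
operator, over which there is little control. The standard estimates lose a large
constant factor in each half-oscillation, and this can overwhelm any Floquet
exponent. We know of no earlier result that determines the rate of spreading of
large states of infinite energy or width.

For $0<q<1$, let $R_q(t)$ be the infimum of the radii of the balls, with any
center, that contain at least $qN$ particles. It is finite for every state and
is insensitive to motion of the center of mass. We prove the following four
statements for $t\ge0$. The constants $C$ in them may depend on $\psi(0)$, $g$,
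$q$, $\epsilon$ and $s$, but not on $t$ or on the trap.

(A) For every $\psi(0)\in L^2$ and every $\epsilon>0$,
\begin{equation}
C^{-1}e^{-\epsilon\theta(t)}\le\frac{R_q(t)}{X(t)}\le Ce^{\epsilon\theta(t)} .
\label{A}
\end{equation}

(B) There is $\beta>0$, depending only on $d$, with the following property. If
$r^s\psi(0)$ and $|\nabla|^s\psi(0)$ are in $L^2$ for some $0<s<1$, then
\begin{gather}
C^{-1}(1+\theta)^{-\beta/s}\le R_q/X\le C(1+\theta)^{\beta/s},\label{B1}\\
\|r^s\psi(t)\|\le CX^s(1+\theta)^{\beta}.\label{B2}
\end{gather}

(C) If $r\psi(0)$ and $\nabla\psi(0)$ are in $L^2$, then $C^{-1}\le R_q/X\le C$.

(D) For every $\psi(0)\in L^2$, and at every time at which
$\int r^2\rho_0\,d\br=\infty$,
\begin{equation}
\lim_{\Lambda\to\infty}
\frac{\int r^2(1+r^2/\Lambda^2)^{-1}\rho\,d\br}
{\int r^2(1+r^2/\Lambda^2)^{-1}\rho_0\,d\br}=1 .
\label{D}
\end{equation}

The main statement is (A). Statement (C) is elementary, and (D) is the form taken
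by the exact law (\ref{old}) when both of its sides diverge.

We first remove the trap. For a nonzero real solution $b$ of (\ref{hill}), the
components of $J_b=-ib\nabla-\dot b\,\br$ are commuting self-adjoint operators.
With $\chi(\xi)=|\xi|^2/(1+|\xi|^2)$, define
\begin{equation}
h_b(t,\Lambda)=\langle\psi(t),\chi(J_b(t)/\Lambda)\psi(t)\rangle .
\end{equation}
This quantity decreases to zero as $\Lambda\to\infty$, while $\Lambda^2h_b$
increases to $\|J_b\psi\|^2$. The number of particles with $|J_b|>\Lambda$ is at
most $2h_b$. The linear propagator conjugates $J_b(0)$ to $J_b(t)$. Hence $h_b$
is continuous in $t$, and it is constant for the ideal gas.

On an interval where $b\ne0$ we use the lens transformation \cite{carles,lens},
\begin{equation}
\psi=|b|^{-d/2}e^{i\dot br^2/2b}\,u(\tau,\br/b),\qquad \dot\tau=b^{-2}.
\end{equation}
It preserves $N$ and the space-time $L^p$ norm, and it turns (\ref{nlse}) into
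\begin{equation}
\cL u=g|u|^au,\qquad \cL=i\partial_\tau+\tfrac12\nabla^2 .
\label{free}
\end{equation}
It also turns $J_b$ into $-i\nabla$, so that $h_b(t,\Lambda)=h(u(\tau),\Lambda)$,
where
\begin{equation}
h(u,\Lambda)=\langle u,\chi(-i\nabla/\Lambda)u\rangle .
\end{equation}
By Dodson's theorems \cite{dodson}, every solution of (\ref{free}) with
$\|u\|^2\le N$ is global and obeys $\|u\|_p\le C(d,g,N)$. The limits
$u_\pm=\lim_{\tau\to\pm\infty}e^{-i\tau\nabla^2/2}u(\tau)$ exist in $L^2$, and
either one can be prescribed as the datum \cite{kv}. We denote them also by
$u(\pm\infty)$. Since $b_1$ and $b_2$ never vanish together, this gives the
unique global solution of (\ref{nlse}). The interval between consecutive zeros of
$b$ is mapped onto the whole $\tau$ axis. By continuity, the values of $h_b$ at
its two ends are $h(u_-,\Lambda)$ and $h(u_+,\Lambda)$.

The argument rests on three estimates for (\ref{free}). For all
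$\tau_0,\tau_1\in[-\infty,\infty]$ and $\Lambda>0$,
\begin{gather}
h(u(\tau_1),\Lambda)\le Ch(u(\tau_0),\Lambda),\label{e1}\\
h(u_+,\Lambda)\le h(u_-,\Lambda)+Ch(u_-,\Lambda)^{1+c}.\label{e2}
\end{gather}
Further, put $\Delta_j=h(u_+,2^j)-h(u_-,2^j)$. If
$h(u_-,2^{j_0})\le\eta\le\frac12$, then
\begin{equation}
\sum_{j\ge j_0}\max(\Delta_j,0)\le C\eta^{1+c}.
\label{e3}
\end{equation}
Here $c>0$ depends only on $d$. The constants $C$, and those implied by
$\lesssim$ in the derivation, depend only on $d$, $g$ and $N$.

Our derivation uses Bourgain's splitting into low and high frequencies
\cite{bourgain}, and $\Lambda^2h$ is a truncated energy in the spirit of the
$I$-method \cite{ckstt}. A related smoothing effect was found in
Ref.~\cite{keraani}, and energy conservation is used to exclude frequency
cascades of almost periodic solutions in Refs.~\cite{ktv,dodson}. What we add is
an error that is superlinear in $h$ and summable over all scales, for arbitrary
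$L^2$ data, together with a way to iterate it.

Let $\|u\|_S=\sup_\tau\|u(\tau)\|+\|\cL u\|_{p'}$. The Strichartz inequality
\cite{kv} states that, for any $\tau_0\in[-\infty,\infty]$,
\begin{equation}
\|u\|_p+\|u\|_S\lesssim\|u(\tau_0)\|+\|\cL u\|_{p'} .
\label{str}
\end{equation}
In particular $\|u\|_S\lesssim1$ for the solutions above. Let $u$ and $V$ be two
of them. Suppose that $\|D\|_S<\infty$ and
$|\cL D|\lesssim(|u|+|V|)^a|D|+|E|$. Then
\begin{equation}
\|D\|_S\lesssim\|D(\tau_0)\|+\|E\|_{p'} .
\label{stab}
\end{equation}
To see this, cut the time axis into a bounded number of intervals on which the
$L^p$ norms of $u$ and $V$ are small, and apply (\ref{str}) and H\"older's
inequality on each of them in turn.

We also need the fact that widely separated frequencies interact weakly. There is
$\delta=\delta(d)\in(0,1]$ such that, if $u_1$ and $u_2$ have spatial Fourier
supports in $|\xi|\le\Lambda_1$ and $|\xi|\ge\Lambda_2$, then
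\begin{equation}
\|u_1u_2\|_{p/2}\lesssim(\Lambda_1/\Lambda_2)^{\delta}\|u_1\|_S\|u_2\|_S .
\label{bil}
\end{equation}
By (\ref{str}) we may assume $\Lambda_2\ge8\Lambda_1$, and we normalize both $S$
norms to one. Suppose first that $\cL u_1=\cL u_2=0$ and that $u_2$ is supported
in $\Lambda_2\le|\xi|\le2\Lambda_2$. The bilinear estimates of Bourgain and of
Tao \cite{bourgain,tao,kv} are
\begin{equation*}
\|u_1u_2\|_2\lesssim\Lambda_1^{\frac{d-1}2}\Lambda_2^{-\frac12},\qquad
\|u_1u_2\|_\ell\lesssim\Lambda_2^{d-\frac{d+2}\ell},
\end{equation*}
the second for $d\ge2$ and $\ell>\frac{d+3}{d+1}$. For $d=2$ the first is the
required bound. For $d\ge3$ we have $\frac{d+3}{d+1}<\frac p2<2$, and we
interpolate between the two. For $d=1$ we interpolate the first with
$\|u_1u_2\|_\infty\lesssim(\Lambda_1\Lambda_2)^{1/2}$. In each case we get
(\ref{bil}) with some exponent $\delta_0>0$. Summing over dyadic shells removes
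the upper limit on the support of $u_2$.

For general $u_1,u_2$, let $n=\lceil(\Lambda_2/\Lambda_1)^{\delta_0}\rceil$. Cut
the time axis into at most $2n$ intervals, on each of which
$\iint|\cL u_i|^{p'}\le1/n$ for $i=1,2$. On each interval let $l_i$ be the
solution of $\cL l_i=0$ that agrees with $u_i$ at one point of the interval. By
(\ref{str}), $\|u_i-l_i\|_p^p\lesssim n\cdot n^{-p/p'}=n^{-a}$. The linear case
gives
$\|l_1l_2\|_{p/2}\lesssim n^{2/p}(\Lambda_1/\Lambda_2)^{\delta_0}\lesssim n^{-a/p}$.
Since $u_1u_2=l_1l_2+(u_1-l_1)u_2+l_1(u_2-l_2)$, the bound (\ref{bil}) follows,
with $\delta=\min(1,\delta_0a/p)$.

We now derive (\ref{e1}) and (\ref{e2}). Minimizing at each frequency shows that
\begin{equation}
h(u,\Lambda)=\min_{u=v+w}\left(\Lambda^{-2}\|\nabla v\|^2+\|w\|^2\right),
\label{var}
\end{equation}
with the minimum at $w=\chi(-i\nabla/\Lambda)u$. Let $v+w$ be the minimizing
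splitting of $u(\tau_0)$, and abbreviate $h=h(u(\tau_0),\Lambda)$. Note that
$\|v\|^2\le N$. Let $V$ solve (\ref{free}) with $V(\tau_0)=v$, and put $Z=u-V$.
The solution $V$ stays in $H^1$ and conserves its energy \cite{kv}. Applying
(\ref{stab}) to $\nabla V$ and to $Z$ gives
\begin{equation}
\|\nabla V\|_S\lesssim\Lambda h^{1/2},\qquad\|Z\|_S\lesssim h^{1/2}.
\label{VZ}
\end{equation}
Using the splitting $V+Z$ in (\ref{var}) at time $\tau_1$ proves (\ref{e1}).

Estimate (\ref{e2}) follows from (\ref{e1}) when $h>1$, so let $h\le1$. By scale
invariance we may take $\Lambda=1$. Let $W$ solve $\cL W=0$ with $W(\tau_0)=w$.
The difference $D=Z-W$ vanishes at $\tau_0$ and satisfies the hypothesis of
(\ref{stab}) with $E=(|V|^a+|Z|^a)|W|$. The second term of $E$ has $L^{p'}$ norm
$\lesssim h^{(1+a)/2}$.

For the first term, let $V_1$ be the smooth truncation of $V$ to
$|\xi|\lesssim h^{1/4}$. By (\ref{VZ}), $\|V-V_1\|_p\lesssim h^{1/4}$. Split
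$W=W_1+W_2$ sharply into its parts with $|\xi|\le h^{1/8}$ and $|\xi|>h^{1/8}$.
Since $\hat w=|\xi|^2\hat v$, we have
$\|W_1\|_p\lesssim h^{1/8}\|\nabla v\|\le h^{1/8}h^{1/2}$. With
$\kappa=\min(1,a)$, H\"older's inequality and (\ref{bil}) give
\begin{align*}
\big\||V_1|^aW_2\big\|_{p'}
&\le\|V_1W_2\|_{p/2}^{\kappa}\|V_1\|_p^{a-\kappa}\|W_2\|_p^{1-\kappa}\\
&\lesssim h^{\delta\kappa/8}h^{1/2}.
\end{align*}
Also $|V|^a|W|\lesssim|V|^a|W_1|+|V-V_1|^a|W_2|+|V_1|^a|W_2|$. Therefore
$\|D\|_S\lesssim h^{1/2+c_0}$ with $c_0=\delta\kappa/8$, and
$\|Z(\tau_1)\|^2\le\|w\|^2+Ch^{1+c_0}$. Restoring $\Lambda$ and using (\ref{var}),
we obtain
\begin{equation}
h(u(\tau_1),\Lambda)\le h+Ch^{1+c_0}
+\frac{\|\nabla V(\tau_1)\|^2-\|\nabla v\|^2}{\Lambda^2}.
\label{key}
\end{equation}
The interaction energy of $V$ is integrable in $\tau$. Hence
$\frac12\|\nabla V_+\|^2$ and $\frac12\|\nabla V_-\|^2$ both equal the conserved
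energy, and the last term vanishes for $\tau_0=-\infty$, $\tau_1=\infty$. This
proves (\ref{e2}) for any $c\le c_0$.

To derive (\ref{e3}), let $u=\sum_{i\in\mathbb Z}P_iu$ be a smooth decomposition
into shells $|\xi|\sim2^i$, and put $x_i=\|P_iu\|_S\lesssim1$. We claim that
\begin{equation}
\sum_{i\ge j_0}x_i^2\lesssim\eta .
\label{sq}
\end{equation}
Use the splitting $u=V+Z$ with $\tau_0=-\infty$ and $\Lambda=2^{j_0}$. By
(\ref{VZ}), $\|P_iV\|_S\lesssim2^{j_0-i}\eta^{1/2}$. Since $1<p'<2$, the
inequalities of Littlewood--Paley and Minkowski give
$\sum_i\|P_iF\|_{p'}^2\lesssim\|F\|_{p'}^2$ for any $F$. With (\ref{str}) this
yields $\sum_i\|P_iZ\|_S^2\lesssim\|Z\|_S^2\lesssim\eta$, and (\ref{sq}) follows.

Fix $j$, and set $Y=\chi(-i\nabla/2^j)u$ and $Y'=u-Y$. Equation (\ref{free})
gives
\begin{equation*}
\Delta_j=2g\iint|u|^a\,{\rm Im}(\overline Yu)
=2g\iint|u|^a\,{\rm Im}(\overline YY').
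\end{equation*}
Since $|u|^\kappa\le\sum_l|P_lu|^\kappa$ and $\|u\|_p^{a-\kappa}\lesssim1$,
\begin{equation*}
|\Delta_j|\lesssim\sum_{i,k,l}\big\||P_lu|^\kappa\,P_iY\,P_kY'\big\|_{p/(2+\kappa)} .
\end{equation*}
Write $y_+=\max(y,0)$. Then $\|P_iY\|_S\lesssim4^{-(j-i)_+}x_i$ and
$\|P_kY'\|_S\lesssim4^{-(k-j)_+}x_k$. Applying (\ref{bil}) to $P_iY\,P_kY'$ gains
a factor $2^{-\delta|i-k|}$. Applying it instead to $|P_lu\,P_iY|^\kappa$ gains
$2^{-\delta\kappa|l-i|}$. Taking the geometric mean, we bound each term by a
constant times $2^{-\delta\kappa M/2}x_l^\kappa x_ix_k$, where
\begin{equation*}
M=(j-i)_++(k-j)_++|i-k|+|l-i| .
\end{equation*}
Each of $|i-j|$, $|k-j|$ and $|l-j|$ is at most $M$. Summing, with H\"older's
inequality in $l$, we find
\begin{equation}
|\Delta_j|\lesssim\gamma_j^{2+\kappa},\quad
\gamma_j=\sum_i2^{-\nu|i-j|}x_i,\quad\nu=\frac{\delta\kappa}6 .
\end{equation}

For $j\ge j_0$, the terms with $i<j_0$ contribute $O(2^{-\nu(j-j_0)})$ to
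$\gamma_j$. By (\ref{sq}), the other terms form a sequence in $j$ with square sum
$O(\eta)$. Therefore
\begin{equation*}
\sum_{j\ge j_0+n}|\Delta_j|\lesssim2^{-2\nu n}+\eta^{1+\kappa/2}.
\end{equation*}
Choose $n=\lceil\nu^{-1}\log_2(1/\eta)\rceil$, so that $2^{-2\nu n}\le\eta^2$. For
each of the $n$ remaining indices we have $h(u_-,2^j)\le\eta$, and (\ref{key})
gives $\Delta_j\le C\eta^{1+c_0}$. This proves (\ref{e3}) with $c=c_0/2$.

We return to the trap and convert bounds on $h_b$ into bounds on $R_q$. Put
\begin{equation}
H(t,\Lambda)=h_{b_1}(t,\Lambda)+h_{b_2}(t,\Lambda)+N\Lambda^{-4}.
\end{equation}
If $b=\alpha_1b_1+\alpha_2b_2$ with $\alpha_1^2+\alpha_2^2=1$, then
\begin{equation}
h_b(t,\Lambda)\lesssim H(t,\Lambda).
\label{unit}
\end{equation}
Indeed, the Wronskian of $b_1$ and $b_2$ is one, so that
\begin{equation*}
e^{iz\cdot J_b}=e^{i\varphi}\,e^{i\alpha_1z\cdot J_{b_1}}e^{i\alpha_2z\cdot J_{b_2}},
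\qquad|\varphi|\le|z|^2/4 .
\end{equation*}
For $|z|\le1/\Lambda$ we have $|e^{iz\cdot\xi}-1|^2\le5\chi(\xi/\Lambda)$, and
hence $\|e^{iz\cdot J_b}\psi-\psi\|^2\lesssim H$. Conversely, the average of
$|e^{iz\cdot\xi}-1|^2$ over this ball of $z$ is at least a constant times
$\chi(\xi/\Lambda)$. Averaging gives (\ref{unit}).

At a given time, the choices $(\alpha_1,\alpha_2)=(\sin\theta,-\cos\theta)$ and
$(\cos\theta,\sin\theta)$ give
\begin{equation}
J_b=\br/X\quad\text{and}\quad J_b=-iX\nabla-\dot X\br .
\label{two}
\end{equation}
The first choice shows that at most $CH$ particles lie outside the ball
$r\le X\Lambda$. The second shows that the part of $e^{-i\dot Xr^2/2X}\psi$ with
frequencies above $\Lambda/X$ has squared norm at most $CH$. The rest of this
function is bounded pointwise by $C(\Lambda/X)^{d/2}\sqrt N$, by the
Cauchy--Schwarz inequality. Any ball of radius $R$ thus contains at most
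$CN(R\Lambda/X)^d+CH$ particles. Consequently there are $\eta_q,C_q>0$ such that
\begin{equation}
H(t,\Lambda)\le\eta_q\ \Longrightarrow\
\frac1{C_q\Lambda}\le\frac{R_q(t)}{X(t)}\le\Lambda .
\label{rad}
\end{equation}

We can now prove (A). Let $b$ be $b_1$ or $b_2$, let $t_0<t_1<\cdots$ be its
zeros in $[0,\infty)$, and put $h^{(k)}(\Lambda)=h_b(t_k,\Lambda)$. By
(\ref{e1}), $h_b(t,\Lambda)\lesssim h_b(0,\Lambda)$ for $t\le t_0$, and for all
$t$ if there is no zero. If $t_k$ is the last zero in $[0,t]$, then
\begin{equation}
h_b(t,\Lambda)\lesssim h^{(k)}(\Lambda),\qquad k\le\theta(t)/\pi .
\label{last}
\end{equation}
For $0<\eta\le\frac12$ and an integer $L\ge1$, define
\begin{equation}
F_k=\sum_{j=L}^{2L-1}\min\{h^{(k)}(2^j),\eta\}.
\end{equation}
Let $j_0$ be the first $j\ge L$ with $h^{(k)}(2^j)\le\eta$. The terms with
$j<j_0$ already equal $\eta$, so they cannot increase from $k$ to $k+1$. The
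total increase of the others is bounded by (\ref{e3}). Hence
\begin{equation}
F_k\le L\,h^{(0)}(2^L)+Ck\,\eta^{1+c}.
\label{count}
\end{equation}
If $h^{(k)}(4^L)>\eta$, monotonicity in $\Lambda$ forces $F_k=L\eta$. It follows
that $h^{(k)}(4^L)\le\eta$ whenever
\begin{equation}
h^{(0)}(2^L)<\eta/2\quad\text{and}\quad Ck\eta^c\le L/2 .
\label{cond}
\end{equation}

Given $\epsilon>0$, fix $\eta$ so small that $2C\eta^c\le\pi\epsilon$. Take
$L=L_0+\lceil\epsilon\theta(t)\rceil$, with $L_0$ so large that the first
condition in (\ref{cond}) holds. This is possible because $h_b(0,\Lambda)\to0$
for every square-integrable state. The second condition holds by (\ref{last}).
For $\eta$ small and $L_0$ large we obtain $H(t,4^L)\le\eta_q$ for all $t\ge0$.
Then (\ref{rad}) gives (\ref{A}), after renaming $\epsilon$. The choices are
independent of the trap, since $J_{b_1}(0)=-i\nabla$ and $J_{b_2}(0)=-\br$.

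Under the hypothesis of (B), the inequality $\chi(\xi)\le|\xi|^{2s}$ gives
$H(0,\Lambda)\le C\Lambda^{-2s}$ for $\Lambda\ge1$. Induction on (\ref{e2}) shows
that $h^{(k)}(\Lambda)\le2h^{(0)}(\Lambda)$ as long as $k\,h^{(0)}(\Lambda)^c$ is
below a small constant. Therefore, with $\beta=1/(2c)$,
\begin{equation*}
H(t,\Lambda)\lesssim H(0,\Lambda)\quad\text{for}\quad
\Lambda\ge\Lambda_*=C(1+\theta)^{\beta/s}.
\end{equation*}
With $C$ large, (\ref{rad}) at $\Lambda=\Lambda_*$ is (\ref{B1}). For $0<s<1$,
$|\xi|^{2s}$ is a constant multiple of
$\int_0^\infty\Lambda^{2s-1}\chi(\xi/\Lambda)d\Lambda$. We use $h_b\le N$ below
$\Lambda_*$ and (\ref{unit}) above it. For every $b$ as in (\ref{unit}) this
gives
\begin{align}
\big\||J_b|^s\psi(t)\big\|^2
&\le C\Lambda_*^{2s}+C\int_1^\infty\Lambda^{2s-1}H(0,\Lambda)\,d\Lambda\nonumber\\
&\le C(1+\theta)^{2\beta}.
\label{frac}
\end{align}
The first choice in (\ref{two}) now yields (\ref{B2}).

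Under the hypothesis of (C), we have $\|\nabla u_+\|=\|\nabla u_-\|$ on each
interval between zeros, so $\|J_b\psi(t_k)\|$ does not depend on $k$. Then
(\ref{last}) gives $H(t,\Lambda)\le C\Lambda^{-2}$ for $\Lambda\ge1$, and
(\ref{rad}) applies with a fixed $\Lambda$. We remark that (C) holds for every
ungauged theory of Ref.~\cite{ghosh} with nonnegative interaction energy, local
or not. The moment equations there make
$\frac12\|J_b\psi\|^2+b^2E_{\rm int}$ constant, and this gives the same bound on
$H$.

For (D), fix $t$ and choose $b$ with $b(t)=0$ and $\dot b(t)=-1$, so that
$J_b(t)=\br$. The ratio in (\ref{D}) equals $h_b(t,\Lambda)/h_b(0,\Lambda)$, and
by hypothesis $\Lambda^2h_b(0,\Lambda)\to\infty$. By (\ref{e1}) this divergence
holds at all times. Only finitely many zeros of $b$ lie in $[0,t]$. It is
therefore enough to show, for (\ref{free}), that $h(u(\tau_1),\Lambda)/h\to1$
when $\Lambda^2h\to\infty$, where again $h=h(u(\tau_0),\Lambda)$. Split $V(\tau)$
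at a frequency $K\le\Lambda$. By (\ref{e1}) and (\ref{VZ}), its high part has
squared norm $\lesssim h(u(\tau_0),K)$. The Bernstein and Gagliardo--Nirenberg
inequalities then give
\begin{equation*}
\sup_\tau\int|V(\tau)|^pd\br\lesssim K^2+h(u(\tau_0),K)^{a/2}\Lambda^2h .
\end{equation*}
Letting $\Lambda\to\infty$ and then $K\to\infty$ shows that the left side is
$o(\Lambda^2h)$. By conservation of the energy of $V$, the last term in
(\ref{key}) is $o(h)$. The upper limit of the ratio is thus at most one.
Exchanging $\tau_0$ and $\tau_1$ completes the proof.

The estimate (\ref{A}) holds at all times and needs no periodicity or smoothness
of the trap. If $\omega\le\omega_{\max}$ with $\omega_{\max}>0$, Sturm's
comparison theorem gives $\theta(t)\le\pi+\sqrt{\omega_{\max}}\,t$, and hence
\begin{equation}
\lim_{t\to\infty}\frac1t\ln\frac{R_q(t)}{X(t)}=0 .
\label{rate}
\end{equation}
This covers periodic, quasiperiodic and bounded random modulations. We turn to
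some applications.

{\it Parametric resonance}: Let $\omega$ have period $T$, and put
$\mathcal D=|b_1(T)+\dot b_2(T)|$. If $\mathcal D\le2$, then $X$ and $1/X$ grow at
most linearly, and $R_q=e^{o(t)}$. If $\mathcal D>2$, there are Floquet solutions
$b_\pm$, equal to $e^{\pm\mu t}$ times functions of period $2T$, where
$2\cosh\mu T=\mathcal D$. Then $X$ is comparable to $|b_+|+|b_-|$, and
\begin{equation}
R_q(t)=e^{o(t)}\big(|b_+(t)|+|b_-(t)|\big)
\end{equation}
for every $q$ and every square-integrable state. Fix a time $t_*$ with
$b_+(t_*)\ne0$. Along $t=t_*+nT$, the number of particles in any ball of radius
$e^{(\mu-\epsilon)t}$ tends to zero, and so does the number outside the ball
$r\le e^{(\mu+\epsilon)t}$. At the zeros of $b_+$, if it has any, the cloud
refocuses to a radius $e^{-\mu t+o(t)}$. No fraction of the particles can stay
behind in a localized state, however strong the repulsion and however rough the
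initial state.

{\it BEC in $d=1$}: The quintic equation describes a strongly repulsive
one-dimensional Bose--Einstein condensate (BEC) \cite{kolo}. The state
$\psi(0)\propto(1+x^2)^{-1/2}$ has a Lorentzian density and infinite width, so
(\ref{old}) says nothing about it. It satisfies the hypothesis of (B) for every
$s<\frac12$. Its radii therefore follow $X(t)$ up to a power of $1+\theta$.

{\it BEC in $d=2$}: Here (\ref{nlse}) is the Gross--Pitaevskii equation. A wave
function that is constant on a triangle or a disk and zero outside idealizes the
initial states of Ref.~\cite{sj}. Its energy is infinite, but (B) again applies
for every $s<\frac12$. A rotation term $-\Omega(t)L_z$ is removed by passing to
the rotating frame \cite{ghosh}. This does not change $R_q$ or the moments, so
(A)--(D) hold for the rotating condensate as well.

{\it Static trap}: For $\omega=1$ we have $X=1$ and $\theta=t$. The two operators
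in (\ref{two}) are then $\br$ and $-i\nabla$, and (\ref{frac}) gives
\begin{equation}
\|r^s\psi(t)\|+\big\||\nabla|^s\psi(t)\big\|\le C(1+t)^\beta
\end{equation}
for every $0<s<1$ for which the left side is finite at $t=0$. This polynomial
bound holds in every dimension and for all regularities between those of the
particle number and the energy, although no conserved quantity controls these
norms.

To conclude, Hill's equation determines the exponential rate of expansion and
contraction of every fraction of the cloud, for all square-integrable solutions
of the conformal NLSE. Neither a finite energy nor a finite width is needed.
Statements (A), (B) and (D) have been proved for the local power nonlinearity
only. Their extension to the nonlocal and gauged theories of Ref.~\cite{ghosh}
remains open. We have not determined the best exponent $\beta$, nor whether the
subexponential factor in (\ref{A}) can be reduced for general square-integrable
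states.

\end{document}
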